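\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem*{rmq}{Remark}

\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemme}[defn]{Lemma}
\newtheorem*{introthm}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\At}{\widetilde{\mathrm{A}}_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\tw}{tw}

\title{Exotic triangle presentations and double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each edge of a residually Desarguesian building of type $\At$ and order $q$ determines a double coset of $\PGaL_2(\F_q)$ in $\Sym(q+1)$. For Lou\'e's family of triangle presentations, this double coset can be read off from the relations, and it serves both to recognise exotic buildings and to tell them apart. We obtain a short proof, with a better bound, of Lou\'e's theorem that vertex-regular lattices in exotic buildings of order $q$ form exponentially many quasi-isometry classes.
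\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Triangle presentations were introduced by Cartwright, Mantero, Steger and Zappa \cite{cmsz1,cmsz2} to describe groups that act simply transitively on the vertices of a building of type $\At$. These authors listed the presentations of orders $2$ and $3$, and gave an arithmetic example of every prime power order. Many of their buildings of order $3$ are \emph{exotic}, that is, not Bruhat--Tits. Cocompact lattices in exotic buildings of type $\At$ are known to be non-linear \cite{bcl}.

In large orders, exotic examples occur among the panel-regular lattices of Essert \cite{essert}, see \cite{bcl,witzel}. Radu \cite{radu} showed that almost all such lattices with cyclic vertex stabilisers are exotic. Vertex-regular exotic examples of unbounded order are due to Lou\'e \cite{loue}. Write $q=p^e$ with $p$ prime, and put $R(q)=\lfloor (q+1)/3\rfloor$. Lou\'e constructs $2^{R(q)}$ triangle presentations of order $q$, and his main result \cite[Theorem 4.7]{loue} states that the exotic ones give at least
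\begin{equation}\label{eqloue}
\frac{2^{R(q)}-e(q-1)q(q+1)}{2e(q-1)^2q^3(q+1)}
\end{equation}
quasi-isometry classes of groups. The purpose of this note is to give a short proof of that result, in the following stronger form.

\begin{introthm}
For every prime power $q=p^e$, the groups acting simply transitively on the vertices of residually Desarguesian exotic buildings of type $\At$ and order $q$ form at least
\[
\frac{2^{R(q)}-2e}{4e^2q(q^2-1)}
\]
quasi-isometry classes. In particular, the number of classes is at least \eqref{eqloue}.
\end{introthm}

The chambers containing a given edge form a projective line in two ways, one for each endpoint. The change of coordinates between the two is a double coset of $Q=\PGaL_2(\F_q)$ in $\Sym(q+1)$, which we call the \emph{twist} of the edge. In a Bruhat--Tits building, both projective lines come from the same vector space, so the twist is trivial. Lou\'e's presentations are indexed by certain permutations $\sigma$ of the projective line, and the defining relations say that the twist is $Q\sigma Q$. To conclude, it suffices to observe that a coset of $Q$ contains at most $2e$ of these permutations.

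The proof in \cite{loue} has two separate parts. Exoticity is detected by comparing two permutation groups, by means of an extension lemma, a matrix computation in the Bruhat--Tits building, and a determination of the normaliser of $Q$ through its automorphism group. Quasi-isometry classes are then counted by counting isomorphism classes of triangle presentations. The twist replaces both parts, and none of these auxiliary steps is needed. It also closes a gap in the second part, which we explain in the remark following Theorem \ref{thmqi}.

In Section \ref{secgen}, we state the standard results that we use. In Section \ref{secsym}, we describe the family of triangle presentations. In Section \ref{secmain}, we define the twist, compute it, and prove the theorem.

The construction in Section \ref{secsym} is Lou\'e's. It modifies the arithmetic example of \cite[Section 4]{cmsz1}, which Herron \cite{herron} describes in terms of difference sets. The idea of comparing the structures that the two ends of an edge induce on its chambers is taken from Radu \cite[Theorem C]{radu} and Lou\'e \cite[Propositions 4.9 and 4.10]{loue}, who use it as a test for exoticity. What we add is the use of the whole double coset as an isomorphism invariant, the direct computation in Proposition \ref{propbt}, and the count in Lemma \ref{lemcoset}. No result of \cite{loue} or \cite{radu} is assumed.

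\section{Generalities on triangle presentations and buildings}
\label{secgen}

In this section, we fix terminology and collect the results quoted from the literature.

For a $3$-dimensional vector space $X$, let $\Pi(X)$ be the graph whose vertices are the subspaces of dimension $1$ (\emph{points}) and $2$ (\emph{lines}), with adjacency given by inclusion. By the fundamental theorem of projective geometry \cite[Theorem 2.26]{artin}, every automorphism of $\Pi(X)$ that maps points to points is induced by a semilinear automorphism of $X$.

Buildings are regarded as simplicial complexes, and isomorphisms need not preserve types. A building of type $\At$ is \emph{residually Desarguesian of order $q$} if the link $\Lk(u)$ of each vertex $u$ is isomorphic to $\Pi(\F_q^3)$.

\begin{defn}
Let $\ell$ be a bijection from the set $P$ of points of a finite projective plane to its set of lines. A \emph{triangle presentation} compatible with $\ell$ is a subset $T\subseteq P^3$ such that:
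\begin{enumerate}
\item given $x,y\in P$, the number of $z$ with $(x,y,z)\in T$ is $1$ if $y\in\ell(x)$, and $0$ otherwise;
\item $T$ is invariant under $(x,y,z)\mapsto(y,z,x)$.
\end{enumerate}
\end{defn}

\begin{theo}[{\cite[Theorem 3.4]{cmsz1}}]
\label{thmcmsz}
Let $T$ be a triangle presentation compatible with $\ell$, and put
\[
\Gamma=\langle\, a_x,\ x\in P \mid a_xa_ya_z=1 \text{ for } (x,y,z)\in T\,\rangle .
\]
The Cayley graph of $\Gamma$ with respect to the $a_x$ is the $1$-skeleton of a building of type $\At$, on whose vertices $\Gamma$ acts simply transitively. For each $g\in\Gamma$, the rule
\[
ga_y\mapsto y,\qquad ga_x^{-1}\mapsto \ell(x)
\]
is an isomorphism from $\Lk(g)$ to the incidence graph of the plane.
\end{theo}

We next recall the \emph{Bruhat--Tits buildings} of type $\At$, see \cite[Chapter 9]{ronan}. Let $K$ be a division ring with a discrete valuation, with valuation ring $\OO$, uniformiser $\pi$ and residue ring $k=\OO/\pi\OO$. An \emph{$\OO$-lattice} is a free right $\OO$-submodule of rank $3$ in $K^3$. The vertices of the building are the classes $[L]=\{L\pi^n : n\in\mathbb{Z}\}$ of $\OO$-lattices. The neighbours of $[L]$ are the classes $[M]$ with $L\pi\subsetneq M\subsetneq L$, and
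\begin{equation}\label{eqlink}
\Lk([L])\cong\Pi(L/L\pi)\quad\text{via}\quad [M]\mapsto M/L\pi ,
\end{equation}
where $L/L\pi$ is viewed as a vector space over $k$. Every locally finite Bruhat--Tits building of type $\At$ is of this form \cite[Chapter 28]{weiss}.

As in \cite{loue}, we pass from groups to buildings by quasi-isometric rigidity, which goes back to Kleiner and Leeb \cite{kl}.

\begin{theo}[{\cite[Theorem III]{kw}}]
\label{thmqi}
Quasi-isometric thick, locally finite buildings of type $\At$ are isomorphic.
\end{theo}

The cited theorem provides an isometry up to rescaling. Such a map is simplicial: by thickness, the $1$-skeleton is the set where the building is not locally a surface, and the vertices are the branch points of the $1$-skeleton.

\begin{rmq}
The count in \cite{loue} relies on the further assertion \cite[Proposition 2.10]{loue} that quasi-isometric groups come from isomorphic triangle presentations. This fails in general, because an isomorphism of buildings need not respect the labelling of edges by generators. For instance, the eight non-isomorphic triangle presentations of order $2$ give only two buildings, those over $\Q_2$ and $\F_2((t))$ \cite[Theorem 1]{cmsz2}. We therefore work with an invariant of the building itself.
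\end{rmq}

\section{Symmetric triangle presentations}
\label{secsym}

In this section, we construct Lou\'e's presentations in Singer's model \cite{singer} of the Desarguesian plane.

Fix $q=p^e$. View $E=\F_{q^3}$ as a vector space over $\F_q$, and let $V$ be the kernel of the trace $\Tr\colon E\to\F_q$. Put
\[
\Pi=\Pi(E),\qquad G=\PP(E)=E^\times/\F_q^\times,\qquad S=\PP(V)\subseteq G .
\]
Thus $G$ is the set of points of $\Pi$, and it is an abelian group of order $q^2+q+1$. We identify each line with its set of points. Since the trace form is non-degenerate, $\ell(x)=xS$ defines a bijection from points to lines.

A point $y$ lies on $xS$ exactly when $y/x\in S$. Hence, for each $c\in G$, the following maps are automorphisms of the graph $\Pi$:
\begin{align*}
m_c&\colon\quad y\mapsto y/c, & xS&\mapsto (x/c)S,\\
d_c&\colon\quad y\mapsto (c/y)S, & xS&\mapsto c/x .
\end{align*}
Note that $m_c$ sends the line $cS$ to the line $S$, and $d_c$ sends the point $c$ to the line $S$.

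The Frobenius map $w\mapsto w^q$ is linear and preserves $V$, so it induces a permutation $\lambda\colon s\mapsto s^q$ of $S$. We have $\lambda^3=\mathrm{id}$, and
\begin{equation}\label{eqnorm}
s\,\lambda(s)\,\lambda^2(s)=s^{1+q+q^2}=1\qquad\text{for all } s\in S.
\end{equation}

\begin{prop}
Exactly $R(q)$ orbits of $\lambda$ have length $3$.
\end{prop}

\begin{proof}
As $|S|=q+1$, it is enough to show that $\lambda$ has at most two fixed points. A fixed point is spanned by some non-zero $w\in V$ with $w^q=cw$ and $c\in\F_q$. Then $0=\Tr(w)=(1+c+c^2)w$, which leaves at most two values for $c$. Each value determines $w$ up to $\F_q^\times$, because the ratio of two solutions is fixed by the Frobenius map.
\end{proof}

Let $\Sigma$ be the set of permutations of $S$ that agree with either $\lambda$ or $\lambda^{-1}$ on each orbit of $\lambda$. It has $2^{R(q)}$ elements.

\begin{prop}
For each $\sigma\in\Sigma$, the set
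\[
T_\sigma=\{(x,\ xs,\ xs\,\sigma(s)) : x\in G,\ s\in S\}
\]
is a triangle presentation compatible with $\ell$.
\end{prop}

\begin{proof}
The first axiom holds by construction. Since $G$ is abelian, \eqref{eqnorm} gives $s\,\sigma(s)\,\sigma^2(s)=1$. Setting $y=xs$ and $t=\sigma(s)$, we get $(xs,xs\,\sigma(s),x)=(y,yt,yt\,\sigma(t))\in T_\sigma$, which is the second axiom.
\end{proof}

We write $\Gamma_\sigma$ and $\Delta_\sigma$ for the group and the building that Theorem \ref{thmcmsz} associates with $T_\sigma$. The building is residually Desarguesian of order $q$, and it is quasi-isometric to the group.

\section{Counting exotic \texorpdfstring{$\At$}{A2}-lattices}
\label{secmain}

In this section, we prove the following precise form of the theorem from the introduction. Let $Q\leq\Sym(S)$ be the group induced by the semilinear automorphisms of $V$. It contains the sharply $3$-transitive group $\PGL(V)$ with index $e$. So $|Q|=eq(q^2-1)$, and exactly $e$ elements of $Q$ fix three given points of $S$.

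\begin{theo}
\label{thmmain}
If $\sigma\in\Sigma$ does not lie in $Q$, then $\Delta_\sigma$ is exotic and $\Gamma_\sigma$ is not a cocompact lattice in any Bruhat--Tits building of type $\At$; in particular, it is non-arithmetic. There are at least $2^{R(q)}-2e$ such $\sigma$, and the corresponding groups form at least
\[
\frac{2^{R(q)}-2e}{4e^2q(q^2-1)}
\]
quasi-isometry classes.
\end{theo}

Let $u,v$ be adjacent vertices of a residually Desarguesian building of type $\At$ and order $q$, and let $C$ be the set of vertices that complete $\{u,v\}$ to a chamber. Then $C$ is the set of neighbours of $v$ in $\Lk(u)$, and also the set of neighbours of $u$ in $\Lk(v)$.

\begin{defn}
A \emph{chart at $(u,v)$} is a bijection $C\to S$ obtained by restricting a graph isomorphism $\Lk(u)\to\Pi$ that sends $v$ to the line $S$. If $f$ is a chart at $(u,v)$ and $f'$ is a chart at $(v,u)$, the \emph{twist} of $(u,v)$ is the double coset
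\[
\tw(u,v)=Q\,f'f^{-1}\,Q\subseteq\Sym(S).
\]
\end{defn}

\begin{lemme}
\label{lemtwist}
The twist is well defined, it is preserved by isomorphisms of buildings, and $\tw(v,u)=\tw(u,v)^{-1}$.
\end{lemme}

\begin{proof}
Charts exist because the maps $m_c$ and $d_c$ can move any vertex of $\Pi$ to the line $S$. Two charts at $(u,v)$ differ by an automorphism of $\Pi$ that fixes this line. As $\Pi$ is connected and bipartite, that automorphism maps points to points. It is therefore induced by a semilinear automorphism of $E$ preserving $V$, and it acts on $S$ as an element of $Q$. The same applies at $(v,u)$, so the double coset does not depend on the charts. Isomorphisms of buildings carry charts to charts, and exchanging $u$ and $v$ inverts $f'f^{-1}$.
\end{proof}

\begin{prop}
\label{propbt}
A Bruhat--Tits building of type $\At$ and order $q$ has an edge whose twist is $Q$.
\end{prop}

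\begin{proof}
The residue ring $k$ has $q$ elements, so we may identify it with $\F_q$. Choose $\OO$-lattices $L\pi\subset L'\subset L$ such that $W=L/L'$ has dimension $2$, and let $u=[L]$ and $v=[L']$. We show that $C$ is the projective line $\PP(W)$ as seen from either end.

By \eqref{eqlink}, we have $\Lk(v)=\Pi(X)$ with $X=L'\pi^{-1}/L'$, and here $u$ is the line $W$. So $C$ consists of the classes $[M]$ with $L'\subsetneq M\subsetneq L$, and we identify $C$ with $\PP(W)$ by $[M]\mapsto M/L'$. A linear isomorphism $X\to E$ taking $W$ to $V$ gives a chart $f'$ at $(v,u)$ that is induced by a linear map $W\to V$.

Likewise $\Lk(u)=\Pi(Y)$ with $Y=L/L\pi$, and $W$ is the quotient of $Y$ by the point $v=L'/L\pi$. Taking annihilators identifies $\Pi(Y)$ with $\Pi(Y^*)$. This turns $v$ into the line $W^*\subset Y^*$, and $z\in\PP(W)$ into $z^\perp\in\PP(W^*)$. Since $\dim W=2$, the map $z\mapsto z^\perp$ is induced by the linear map $w\mapsto\det(w,\cdot\,)$. So a linear isomorphism $Y^*\to E$ taking $W^*$ to $V$ gives a chart $f$ at $(u,v)$ that is also induced by a linear map $W\to V$. Hence $f'f^{-1}\in\PGL(V)\leq Q$.
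\end{proof}

\begin{prop}
\label{proptwist}
In $\Delta_\sigma$, we have $\tw(u,ua_y)=Q\sigma Q$ for all $u\in\Gamma_\sigma$ and $y\in G$. Consequently, every ordered edge of $\Delta_\sigma$ has twist $Q\sigma Q$ or $Q\sigma^{-1}Q$.
\end{prop}

\begin{proof}
Put $v=ua_y$, and identify the links with $\Pi$ as in Theorem \ref{thmcmsz}. Then $v$ is the point $y$ in $\Lk(u)$, and $u$ is the line $yS$ in $\Lk(v)$. Composing with $d_y$ and $m_y$ respectively, we obtain a chart $f$ at $(u,v)$ and a chart $f'$ at $(v,u)$, given by
\[
f(ua_{y/s}^{-1})=s,\qquad f'(va_{ys})=s\qquad (s\in S).
\]
The triple $(y/s,\,y,\,y\sigma(s))$ belongs to $T_\sigma$, so that
\[
ua_{y/s}^{-1}=ua_ya_{y\sigma(s)}=va_{y\sigma(s)} .
\]
This says that $f'f^{-1}=\sigma$. The last assertion follows from Lemma \ref{lemtwist}, since every edge has the form $\{u,ua_y\}$.
\end{proof}

\begin{lemme}
\label{lemcoset}
Every left coset of $Q$ in $\Sym(S)$ contains at most $2e$ elements of $\Sigma$.
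\end{lemme}

\begin{proof}
Fix an orbit $\omega$ of $\lambda$ of length $3$; one exists since $R(q)\geq1$. The elements of $\Sigma$ have only two possible restrictions to $\omega$. If $\sigma$ and $\tau$ lie in the same left coset and have the same restriction, then $\sigma^{-1}\tau$ is one of the $e$ elements of $Q$ that fix $\omega$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
If $\Delta_\sigma$ is Bruhat--Tits, then Propositions \ref{propbt} and \ref{proptwist} give $Q\sigma^{\pm1}Q=Q$, so $\sigma\in Q$. By Theorem \ref{thmqi}, the same conclusion holds if $\Gamma_\sigma$ is a cocompact lattice in a Bruhat--Tits building of type $\At$. By Lemma \ref{lemcoset}, at least $2^{R(q)}-2e$ elements of $\Sigma$ lie outside $Q$.

Now let $\sigma,\tau\in\Sigma$ be such that $\Gamma_\sigma$ and $\Gamma_\tau$ are quasi-isometric. Then $\Delta_\sigma\cong\Delta_\tau$ by Theorem \ref{thmqi}, and comparing twists gives
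\[
\tau\in Q\sigma Q\cup Q\sigma^{-1}Q .
\]
This set is a union of at most $2|Q|$ left cosets of $Q$. By Lemma \ref{lemcoset}, each quasi-isometry class therefore arises from at most $4e|Q|=4e^2q(q^2-1)$ elements of $\Sigma$, and the bound follows.
\end{proof}

It remains to compare with \eqref{eqloue}. We have
\[
2e\leq e(q-1)q(q+1)\qquad\text{and}\qquad
\frac{2e(q-1)^2q^3(q+1)}{4e^2q(q^2-1)}=\frac{q^2(q-1)}{2e}\geq1 .
\]
So whenever \eqref{eqloue} is positive, our bound exceeds it by a factor of at least $q^2(q-1)/(2e)$, and otherwise there is nothing to prove. This completes the proof of the theorem in the introduction. Theorem \ref{thmmain} also contains the other assertions of \cite[Theorem 4.7]{loue}, where $Q$ is denoted by $Q_0$: the criterion $\sigma\notin Q$, and the existence of at least $2^{R(q)}-e(q-1)q(q+1)$ non-arithmetic choices.

\begin{ex}
Suppose that $q$ is prime. Both $\lambda$ and $\lambda^{-1}$ lie in $\Sigma\cap Q$, and by Lemma \ref{lemcoset} this set has no other element. So all $2^{R(q)}-2$ remaining presentations $T_\sigma$ define exotic buildings.
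\end{ex}

\end{document}
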